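\documentclass[11pt,reqno]{amsart}

\usepackage[letterpaper,hmargin=1.25in,vmargin=1.22in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introgroup}{Theorem \ref{thm:group}}
\newtheorem*{introrigid}{Theorem \ref{thm:rigid}}

\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}

\title{Banach manifolds without smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a real analytic manifold, modelled on a Banach space and
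homeomorphic to it, on which every differentiable function is constant.
We also construct a connected abelian Banach--Lie group on which every
differentiable function is constant.
It follows that a metrizable Banach manifold need not be smoothly Hausdorff,
which settles a question left open by Kriegl and Michor, and that it need not
embed or immerse in any locally convex space.
The main step is to show that a differentiable function on $\ell^\infty(I)$
takes the same value at the origin as at all but at most continuum many unit
vectors.
This lets us imitate, inside a Banach space, a bundle over the branching line
that obstructs the classification of smooth bundles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much effort has gone into extending Whitney's embedding theorem to manifolds
modelled on Banach spaces.
The known approaches work well for separable manifolds whose model space has
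smooth bump functions~\cite{EE,KT}.
Many spaces, such as $C[0,1]$ and $\ell^1$, have none~\cite{BF,Kur}, and then
there is no evident way to turn a function defined in one chart into a
function on the whole manifold.

An embedding in a Banach space would, at the very least, provide enough smooth
real-valued functions to separate points.
Kriegl and Michor call a manifold with this property \emph{smoothly Hausdorff},
and leave open whether every Hausdorff manifold has it~\cite[27.4]{KM}.
For a metrizable manifold there are plenty of continuous functions, so the
question is entirely about smoothness.
In this paper, we show that the answer is negative in the strongest possible
way, even when the underlying topological space is a Banach space.

\begin{intromain}
There are a Banach space $A$ and a real analytic manifold $M$, modelled on $A$
and homeomorphic to $A$, such that every differentiable function $M \to \R$ is
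constant and every differentiable $1$-form on $M$ is zero.
\end{intromain}

Here ``differentiable'' means Fr\'echet differentiable at each point, with no
continuity assumed of the derivative.
A group structure does not help either:

\begin{introgroup}
The Banach space $A$ has a discrete subgroup $\Gamma$ such that every
differentiable function on the Banach--Lie group $A/\Gamma$ is constant.
\end{introgroup}

In particular, neither manifold has a non-constant smooth map to a locally
convex space, so there is no Whitney theorem for general metrizable Banach
manifolds.

Our construction of $M$ draws on an example in the work of Christensen and Wu
on smooth classifying
spaces~\cite{CW}.
They show that homotopy classes of smooth maps classify the $D$-numerable
bundles, those trivialized by a smooth partition of unity, and two ideas from
their paper have counterparts in ours.
The first is that the supply of such partitions depends on detecting zeros
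smoothly.
They replace the minimum of a non-negative function on $[0,1]$ by a smooth
functional that vanishes exactly when the function has a
zero~\cite[Proposition~A.4]{CW}.
The second is that one can see what goes wrong without partitions of unity on
a line that branches in two.
There, a transition function that degenerates at the branch point forces every
section of a line bundle to vanish at that point~\cite[Example~3.12]{CW}.

The branching line is not Hausdorff, so it cannot occur in a Banach space.
However, differentiable functions behave as though it did, because zero
detection breaks down completely when the interval is replaced by a large
discrete set.
Write $\cc$ for the cardinality of $\R$ and $e_\alpha$ for the unit vectors of
$\ell^\infty(I)$.

\begin{introrigid}
Let $I$ be a set and let $f$ be a differentiable function on the cube
$[0,1]^I \subseteq \ell^\infty(I)$.
Then $f(e_\alpha) = f(0)$ for all $\alpha \in I$, with at most $\cc$ exceptions.
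\end{introrigid}

Replacing $x$ by $1-x$, this says that for $|I| > \cc$ no differentiable
function can distinguish the constant function $1$ from all of the functions
obtained from it by introducing a single zero.
We use it to show that a given differentiable function agrees, for $s > 0$,
along a path $\gamma(s)$ and along a parallel path $\gamma(s) + e_\alpha$.
Thus it treats the two starting points as the two origins of a branching line.
A degenerate change of coordinates at the second origin then forces a
derivative at the first origin to vanish.
There is room to do this at every point and in every direction.

\smallskip

\textbf{Future work}:
Our examples are far from separable: the space $A$ has density $2^{\cc^+}$.
We do not settle whether every \emph{separable} metrizable Banach manifold is
smoothly Hausdorff.
Example~\ref{ex:countable} shows that our method does not adapt to countable
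index sets.
We also do not know whether the bound $\cc$ in Theorem~\ref{thm:rigid} can be
lowered to $\aleph_0$.

\smallskip

\textbf{Relationship to other work}:
The strongest positive results that we know of in the absence of bump functions
are due to Atkin~\cite{At}.
He extends germs of smooth functions to global functions on separable Finsler
manifolds, under hypotheses of local extensibility.
Every smooth germ on our space $A$ does extend to $A$, by the cut-off maps
used by Belitskii and Rayskin~\cite{BR}, so the obstruction found here is a
global one.
Hausdorff manifolds that are not regular were constructed in~\cite{MO}.
As far as we know, there was no previous example of a metrizable Banach
manifold with even two points that smooth functions fail to separate.
Banaszczyk~\cite{Ba} constructed quotients of Banach spaces by discrete
subgroups that have no non-trivial continuous unitary representations.
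That property is of a different nature, as it occurs for quotients of Hilbert
space, which have smooth bump functions.

The proof of Theorem~\ref{thm:rigid} has several ancestors.
Moving in small steps along which a function hardly changes is the classical
way to rule out bump functions~\cite{BF,Kur}, and transfinite arguments with
nested indicator functions appear in Haydon's work~\cite{Hay}.
What is new here is that we follow many paths at once and make two of them
meet.
For this we prove a partition version of Rosenthal's lemma on families of
measures~\cite{Ro}.
Its proof codes sets by countable cofinal subsets, a familiar device in set
theory (compare~\cite{Gr}).

\smallskip

\textbf{Organization}:
Section~\ref{se:background} collects what we need about differentiable
functions, bundles and stationary sets.
Theorem~\ref{thm:rigid} is proved in Section~\ref{se:rigid}.
Section~\ref{se:group} introduces $A$ and treats the group $A/\Gamma$, and
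Section~\ref{se:manifold} constructs and studies $M$.
Section~\ref{se:consequences} gives the consequences for embeddings and
classifying spaces.
The partition result is proved in Appendix~\ref{se:partition}.

\smallskip

\textbf{Conventions}:
Banach spaces are real, manifolds are Hausdorff, and smooth means infinitely
Fr\'echet differentiable.
The support of an element of $\ell^\infty(I)$ is the set of indices at which it
is non-zero, and $\one_P$ is the indicator function of $P \subseteq I$.
An ordinal is identified with the set of smaller ordinals.
We work in ZFC.

\section{Background on functions, bundles and stationary sets}
\label{se:background}

\subsection{Differentiable functions}

\begin{de}
Let $C$ be a subset of a Banach space $E$.
A function $f : C \to \R$ is \dfn{differentiable} if for each $w \in C$ there
is a bounded linear functional $L_w$ on $E$ such that
\[
  f(w+u) = f(w) + L_w(u) + o(\|u\|)
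  \quad\text{as $u \to 0$ with $w + u \in C$.}
\]
A function on a Banach manifold is differentiable if it is so in each chart.
A $1$-form is differentiable if it is differentiable as a function on the
tangent bundle.
\end{de}

Differentiable functions are continuous.

By a \dfn{measure} on a set $I$ we always mean a finite, non-negative,
finitely additive function defined on all subsets of $I$.
A bounded linear functional $L$ on $\ell^\infty(I)$ determines the measure
\[
  |L|(P) := \sup \{ L(u) \mid \|u\| \leq 1,\ \supp(u) \subseteq P \},
\]
and $|L(\one_P)| \leq |L|(P)$.

\begin{rem}\label{rem:ccc}
If the pairwise intersections of a family of sets have measure zero, then only
countably many members of the family have positive measure.
Indeed, the measures of any finitely many members add up to at most the measure
of $I$.
\end{rem}

\subsection{$D$-numerable bundles and the branching line}

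A Banach manifold can be regarded as a diffeological space, and this does not
change the smooth maps between such manifolds or their topology~\cite{KM}.
A smooth bundle is \dfn{$D$-numerable} if its base has a smooth partition of
unity, with locally finite supports, subordinate to a trivializing open cover.

\begin{thm}[{\cite[Theorem~5.10]{CW}}]\label{thm:CW}
For each diffeological group $H$ there is a $D$-numerable principal $H$-bundle
$EH \to BH$ with the following property.
For every diffeological space $B$, pulling it back gives a bijection from the
set $[B,BH]$ of smooth homotopy classes of maps to the set of isomorphism
classes of $D$-numerable principal $H$-bundles over $B$.
\end{thm}

The following is the model for our main construction.
It is the line bundle associated to the principal bundle
of~\cite[Example~3.12]{CW}, which is in turn adapted from topology.

\begin{ex}\label{ex:branching}
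The \dfn{branching line} is obtained by gluing two copies of $\R$ along
$(0,\infty)$.
Form a line bundle over it using the transition function $s$.
A smooth section is a pair of smooth functions $a_0, a_1 : \R \to \R$ such that
\[
  a_0(s) = s \, a_1(s) \quad \text{for } s > 0.
\]
Letting $s \to 0$ gives $a_0(0) = 0$.
So all sections vanish at the first origin, although the bundle is trivial near
that point.
This cannot happen for a $D$-numerable bundle, where local sections can be cut
off and extended by zero.
\end{ex}

\subsection{Stationary sets}\label{ss:stationary}

Throughout the paper,
\[
  \kappa := \cc^+
  \qquad\text{and}\qquad
  S := \{ \alpha < \kappa \mid \alpha \text{ has cofinality } \omega \}.
\]
A subset of $\kappa$ is \dfn{non-stationary} if it is disjoint from some closed
unbounded subset of $\kappa$, and is \dfn{stationary} otherwise.
Since $\kappa$ is regular and uncountable, we have the following standard
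facts~\cite[Sections~II.1 and~II.6]{Kun}:
\begin{enumerate}
\item Countable subsets of $\kappa$ are bounded, and hence non-stationary.
\item A union of at most $\cc$ non-stationary sets is non-stationary.
\item The set $S$ is stationary.
\item There is a family of $\kappa^+$ unbounded subsets of $\kappa$ whose
pairwise intersections are bounded.
\end{enumerate}

\section{There is no differentiable function that detects unit vectors}
\label{se:rigid}

We begin by observing that countably many unit vectors can be told apart from
the origin by a smooth function.

\begin{ex}\label{ex:countable}
Let $\rho : \R \to \R$ be smooth, with $\rho(s) = 0$ for $s \leq 1/2$ and
$\rho(1) = 1$.
For $x = (x_1, x_2, \ldots)$ in $\ell^\infty$, put
\[
  f(x) = \sum_{n \geq 1} \rho \Big( x_n^2 - n \sum_{k < n} x_k^2 \Big).
\]
All terms vanish near $0$.
Near a point with some $x_k \neq 0$, all terms with $n$ large vanish.
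So $f$ is smooth, $f(0) = 0$, and $f(e_n) = 1$ for each $n$.
This is the cut-off used to achieve local finiteness in the proof
of~\cite[Proposition~4.12]{CW}, which goes back to Dold~\cite{Do}.
For related functions, see~\cite{BJ}.
\end{ex}

Our goal is to show that nothing of this kind is possible for large index sets.
We will raise the coordinates in a large set $V$ from $0$ to $1$ in small
steps, shrinking $V$ as we go.
We do this starting from $0$, and simultaneously starting from each $e_\alpha$
with $\alpha \in V$, in such a way that $f$ hardly changes.
If $\alpha$ stays in $V$ to the end, then the paths from $0$ and from
$e_\alpha$ arrive at the same point.

The steps are chosen using Proposition~\ref{prop:partition}.
It says that, given $\eta > 0$ and measures $\mu_\alpha$ on $\kappa$ indexed by
a subset $V$ of $S$, we can partition $V$ into a non-stationary set and at most
$\cc$ sets $P$ such that $\mu_\alpha(P \setminus \{\alpha\}) \leq \eta$ for all
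$\alpha \in P$.

\begin{thm}\label{thm:rigid}
Let $I$ be a set and let $f$ be a differentiable function on the cube
$[0,1]^I \subseteq \ell^\infty(I)$.
Then $f(e_\alpha) = f(0)$ for all $\alpha \in I$, with at most $\cc$ exceptions.
\end{thm}

\begin{proof}
Suppose not.
Then there is an $\eta > 0$ such that
\begin{equation}\label{eq:gap}
  |f(e_\alpha) - f(0)| > 4\eta
\end{equation}
for at least $\kappa$ indices $\alpha$.
By restricting $f$ to a face of the cube, we may assume that $I = \kappa$ and
that~\eqref{eq:gap} holds for every $\alpha$.

Write $Q = [0,1]^\kappa$.
For each $w \in Q$, fix a derivative $L_w$ and a number
$\delta_w \in \{ 1, 1/2, 1/3, \ldots \}$ such that
\[
  |f(w+u) - f(w) - L_w(u)| \leq \eta \|u\|
  \quad\text{when $\|u\| \leq \delta_w$ and $w + u \in Q$.}
\]
It follows that
\begin{equation}\label{eq:step}
  |f(w + \delta \one_P) - f(w)| \leq 2 \eta \delta
\end{equation}
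whenever $0 < \delta \leq \delta_w$, $|L_w|(P) \leq \eta$ and
$w + \delta \one_P \in Q$.

For $w \in Q$ and $\alpha < \kappa$, let $w^\alpha \in Q$ be obtained from $w$
by changing its $\alpha$-th coordinate to $1$.
A \dfn{state} is a triple $(w,t,V)$, where $w \in Q$, $t \in [0,1]$ and $V$ is
a non-empty subset of $S$, such that $w$ is constantly equal to $t$ on $V$ and
\begin{equation}\label{eq:state}
  |f(w) - f(0)| \leq 2 \eta t,
  \qquad
  |f(w^\alpha) - f(e_\alpha)| \leq 2 \eta t \quad \text{for all } \alpha \in V.
\end{equation}
For example, $(0,0,S)$ is a state.
Every state has $t < 1$.
Indeed, if $t = 1$, then $w^\alpha = w$ for $\alpha \in V$,
and~\eqref{eq:state} contradicts~\eqref{eq:gap}.
We say that a state $(w',t',V')$ \dfn{extends} $(w,t,V)$ if $V' \subseteq V$,
$t' > t$ and $\|w' - w\| \leq t' - t$.
This relation is transitive.

We first show that every state $(w,t,V)$ has a family of at most $\cc$
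extensions whose sets are pairwise disjoint and cover $V$ up to a
non-stationary set.
By Remark~\ref{rem:ccc}, only countably many $\alpha$ have
$|L_w|(\{\alpha\}) > 0$, and we discard these.
Apply Proposition~\ref{prop:partition} to the rest of $V$, using the measures
$\mu_\alpha := |L_w| + |L_{w^\alpha}|$.
Then divide each of the resulting sets into countably many parts according to
the value of $\delta_{w^\alpha}$.
Let $P$ be one of the non-empty parts.
We have
\[
  |L_w|(P) \leq \eta
  \qquad\text{and}\qquad
  |L_{w^\alpha}|(P \setminus \{\alpha\}) \leq \eta
  \quad \text{for all } \alpha \in P,
\]
and the positive number $\delta := \min \{ \delta_w, \delta_{w^\alpha}, 1-t \}$
does not depend on $\alpha \in P$.
Since
$(w + \delta \one_P)^\alpha = w^\alpha + \delta \one_{P \setminus \{\alpha\}}$,
applying~\eqref{eq:step} at $w$ and at each $w^\alpha$ shows that
$(w + \delta \one_P,\, t + \delta,\, P)$ is a state.
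It extends $(w,t,V)$, so these states form the required family.

Next we construct, for each $\xi < \omega_1$, a family $T_\xi$ of at most $\cc$
states such that:
\begin{enumerate}
\item[(a)] the sets of the states in $T_\xi$ are pairwise disjoint and cover
$S$ up to a non-stationary set;
\item[(b)] for each $\zeta < \xi$, each state in $T_\xi$ extends a state in
$T_\zeta$.
\end{enumerate}
Let $T_0 = \{ (0,0,S) \}$.
To obtain $T_{\xi+1}$, replace each state in $T_\xi$ by the family of
extensions found above.
Condition~(a) is preserved, since at most $\cc$ non-stationary sets are lost.

Now let $\xi < \omega_1$ be a limit ordinal.
Outside of a non-stationary set, each $\alpha \in S$ belongs to the set of a
unique state $(w_\zeta, t_\zeta, V_\zeta) \in T_\zeta$ for every $\zeta < \xi$.
By (a) and~(b), each of these states extends the earlier ones.
At most $\cc^{\aleph_0} = \cc$ sequences of states arise in this way.
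For each such sequence, put
\[
  t := \sup_{\zeta < \xi} t_\zeta, \qquad
  w := \lim_{\zeta \to \xi} w_\zeta, \qquad
  V := \bigcap_{\zeta < \xi} V_\zeta .
\]
The limit exists in norm, because
$\|w_{\zeta'} - w_\zeta\| \leq t_{\zeta'} - t_\zeta$ for $\zeta < \zeta'$.
We also have $w_\zeta^\alpha \to w^\alpha$ for each $\alpha$.
Since $f$ is continuous, $(w,t,V)$ is a state, and it extends each term of the
sequence.
Let $T_\xi$ consist of these states.
Then (a) and~(b) hold.

Finally, $\aleph_1 \leq \cc$, so the union of the exceptional sets in~(a) over
all $\xi < \omega_1$ is non-stationary.
As $S$ is stationary, some $\alpha \in S$ belongs to the set of a state
$(w_\xi, t_\xi, V_\xi) \in T_\xi$ for every $\xi < \omega_1$.
Then $(t_\xi)_{\xi < \omega_1}$ is an uncountable, strictly increasing sequence
of real numbers, which is impossible.
\end{proof}

\section{A Lie group without smooth functions}
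\label{se:group}

To use Theorem~\ref{thm:rigid}, we need a Banach space that contains many
copies of $\ell^\infty(\kappa)$ and has as many unit vectors as it has points.
Let $\lambda := 2^\kappa$, and define
\[
  A := \{ x \in \ell^\infty(\lambda) \mid |\supp(x)| \leq \kappa \}.
\]
This is a closed subspace of $\ell^\infty(\lambda)$, and it is linearly
isomorphic to $\R \times A$.
If $J \subseteq \lambda$ has cardinality $\kappa$, we regard $\ell^\infty(J)$
as the subspace of $A$ consisting of the functions supported in $J$.

\begin{lem}\label{lem:list}
There are triples $(t_\alpha, x_\alpha, v_\alpha) \in \R \times A \times A$,
for $\alpha < \lambda$, such that:
\begin{enumerate}
\item every element of $\supp(x_\alpha) \cup \supp(v_\alpha)$ is less than
$\alpha$;
\item every element of $\R \times A \times A$ occurs for $\lambda$ many values
of $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
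Since $\lambda^\kappa = \lambda$, the set $\R \times A \times A$ has
cardinality $\lambda$.
Partition $\lambda$ into sets $I_{t,x,v}$ of cardinality $\lambda$, one for
each triple.
By K\"onig's theorem, the cofinality of $\lambda$ is greater than $\kappa$, so
$\supp(x) \cup \supp(v)$ is bounded in $\lambda$.
Therefore $\lambda$ many elements of $I_{t,x,v}$ lie above this set.
Assign the triple $(t,x,v)$ to these elements, and $(0,0,0)$ to the other
elements of $I_{t,x,v}$.
\end{proof}

We fix such triples for the rest of the paper, and put
\[
  c_\alpha := x_\alpha + e_\alpha .
\]
Note that $c_\alpha(\alpha) = 1$ and that $c_\alpha(\beta) = 0$ for
$\beta > \alpha$.
By looking at the largest index involved, we see that every non-trivial integer
combination of the $c_\alpha$ has norm at least $1$.
So they generate a discrete subgroup $\Gamma$ of $A$.
The quotient $A/\Gamma$ is a connected abelian Banach--Lie group with Lie
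algebra $A$, and the norm induces a complete invariant metric on it.

\begin{thm}\label{thm:group}
The Banach space $A$ has a discrete subgroup $\Gamma$ such that every
differentiable function on the Banach--Lie group $A/\Gamma$ is constant.
\end{thm}

\begin{proof}
Take $\Gamma$ as above, and let $f : A \to \R$ be differentiable and
$\Gamma$-periodic.
Given $x \in A$, choose a set $J$ of $\kappa$ indices $\alpha$ with
$x_\alpha = x$.
Applying Theorem~\ref{thm:rigid} to the function $w \mapsto f(x+w)$ on
$[0,1]^J$, we find $\alpha \in J$ with $f(x + e_\alpha) = f(x)$.
But $x + e_\alpha = c_\alpha$ is in $\Gamma$, and so $f(x) = f(0)$.
\end{proof}

\begin{rem}
If one only wants two points that cannot be separated, there is a smaller
example.
The vectors $e_0 + e_\alpha$, for $0 < \alpha < \kappa$, generate a discrete
subgroup of $\ell^\infty(\kappa)$ that does not contain $e_0$.
By the same argument, every differentiable function on the quotient takes the
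same value at the classes of $0$ and $e_0$.
\end{rem}

\section{A contractible manifold without smooth functions}
\label{se:manifold}

The previous example relies on its fundamental group, since its universal cover
is $A$.
We now use the idea of Example~\ref{ex:branching} to obtain an example with no
topology at all.

\subsection{The construction}

Let $B_\alpha \subseteq A$ be the open ball of radius $1/3$ about $c_\alpha$,
with closure $\bar{B}_\alpha$ and boundary $\Sigma_\alpha$.
Distinct centres are at distance at least $1$, so each open ball of radius
$1/6$ meets at most one $\bar{B}_\alpha$.
It follows that the sets
\[
  \Omega := (\R \times A) \setminus \bigcup_{\alpha < \lambda}
            \big( \{t_\alpha\} \times \Sigma_\alpha \big)
  \qquad\text{and}\qquad
  \Omega_0 := (\R \times A) \setminus \bigcup_{\alpha < \lambda}
            \big( \{t_\alpha\} \times \bar{B}_\alpha \big)
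\]
are open.
The set $\Omega$ is the union of $\Omega_0$ and the pairwise disjoint open sets
$N_\alpha := \R \times B_\alpha$, and $N_\alpha \cap \Omega_0$ is the part of
$N_\alpha$ where $t \neq t_\alpha$.

Define $\phi_\alpha : \R \times A \to \R \times A$ by
\[
  \phi_\alpha(t,x) = \big( (t - t_\alpha)^3,\ x - (t - t_\alpha) v_\alpha \big).
\]
This is a homeomorphism, and it restricts to a real analytic diffeomorphism
from $\{ t \neq t_\alpha \}$ to $\{ t \neq 0 \}$.
Therefore the inclusion of $\Omega_0$ and the maps $\phi_\alpha|_{N_\alpha}$
form a real analytic atlas on $\Omega$, which induces the usual topology.
We will see in the next proof that $\Omega$ is connected.

\begin{de}
Let $q : M \to \Omega$ be the universal cover, and give $M$ the real analytic
structure lifted from the above atlas.
Write $M_0 := q^{-1}(\Omega_0)$.
\end{de}

So $M$ is modelled on $\R \times A \cong A$.
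The set $M_0$ is open and dense, and $q$ is a local diffeomorphism from $M_0$
to $\Omega_0$, where the latter has its usual smooth structure.

\begin{prop}\label{prop:homeo}
The manifold $M$ is homeomorphic to $A$.
\end{prop}

\begin{proof}
We first determine the homotopy type of $\Omega$.
It is the union of the two open sets
\begin{align*}
  \Omega^+ &:= (\R \times A) \setminus \textstyle\bigcup_\alpha
              \big( (-\infty, t_\alpha] \times \Sigma_\alpha \big), \\
  \Omega^- &:= (\R \times A) \setminus \textstyle\bigcup_\alpha
              \big( [t_\alpha, \infty) \times \Sigma_\alpha \big).
\end{align*}
By Tietze's theorem, there is a continuous function $\tau : A \to \R$ equal to
$t_\alpha + 1$ on each $\bar{B}_\alpha$.
Each line $\R \times \{x\}$ meets $\Omega^+$ in an interval containing
$(\tau(x), x)$.
So $\Omega^+$ deformation retracts onto the graph of $\tau$ and is
contractible.
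Similarly, $\Omega^-$ is contractible.

The intersection $\Omega^+ \cap \Omega^-$ is the disjoint union of the convex
open sets $N_\alpha$ and the open set $\R \times A_0$, where
$A_0 := A \setminus \bigcup_\alpha \bar{B}_\alpha$.
The set $A_0$ deformation retracts radially onto the complement $A_1$ of the
open balls of radius $2/5$ about the $c_\alpha$.
In an infinite-dimensional normed space, a closed ball retracts onto its
boundary sphere~\cite{Du}.
Applying this to each of the closed balls of radius $2/5$, which are at
distance at least $1/5$ from each other, shows that $A_1$ is a retract of $A$.
Hence $A_1$ and $A_0$ are contractible.

Since $\Omega$ is metrizable, it is homotopy equivalent to the double mapping
cylinder of $\Omega^+ \leftarrow \Omega^+ \cap \Omega^- \to \Omega^-$
(see~\cite[Section~4.G]{Hat}).
By the above, this is homotopy equivalent to a graph with two vertices joined
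by $\lambda$ edges.
So $\Omega$ is connected and $M$ is contractible.

As a connected covering space of an open subset of a Banach space, $M$ is
metrized by the infimum of the lengths of paths, where lengths are measured
after applying $q$.
Now all infinite-dimensional Fr\'echet spaces of the same density are
homeomorphic~\cite{To}, so $A$ is homeomorphic to its countable power.
For such a model space, two connected metrizable manifolds of the same homotopy
type are homeomorphic~\cite{HS}.
Thus $M$ is homeomorphic to $A$.
\end{proof}

\subsection{Branching paths}

The next result says that, as far as one differentiable function can tell, each
short segment in $M_0$ in a direction $(1,v)$ is part of a branching line.

\begin{prop}\label{prop:branch}
Let $h : M_0 \to \R$ be differentiable, let $p \in M_0$ and let $v \in A$.
Then there are an $s_0 > 0$, an index $\alpha$, and continuous paths
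$\gamma, \gamma_\alpha : [0,s_0) \to M$ such that:
\begin{enumerate}
\item $\gamma(0) = p$, the path $\gamma$ lies in $M_0$, and
$q(\gamma(s)) = q(p) + s(1,v)$;
\item $q(\gamma_\alpha(s)) = (t_\alpha, c_\alpha) + s(1,v)$ lies in $N_\alpha$,
and $\phi_\alpha(q(\gamma_\alpha(s))) = (s^3, c_\alpha)$;
\item for $s > 0$, we have $\gamma_\alpha(s) \in M_0$ and
$h(\gamma(s)) = h(\gamma_\alpha(s))$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $q(p) = (t,x)$.
Choose $s_0 > 0$ so that $s_0 \|v\| < 1/3$ and $(t+s,\, x+sv) \in \Omega_0$ for
$0 \leq s < s_0$, and let $\gamma$ be the lift of this segment that starts at
$p$.
Then (1) holds.
By Lemma~\ref{lem:list}, there is a set $J$ of $\kappa$ indices $\alpha$ with
$(t_\alpha, x_\alpha, v_\alpha) = (t,x,v)$, and every element of $J$ lies above
$\supp(x) \cup \supp(v)$.
Define
\[
  k : (0,s_0) \times [0,1]^J \to \R \times A,
  \qquad k(s,w) = (t+s,\ x + sv + w).
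\]

We claim that $k$ lands in $\Omega_0$.
Suppose that $k(s,w) \in \{t_\beta\} \times \bar{B}_\beta$.
Then $t_\beta \neq t$, so $\beta \notin J$ and $w(\beta) = 0$.
Since $c_\beta(\beta) = 1$, the vector $x + sv$ must be non-zero at $\beta$.
Hence $\beta$ is less than every element of $J$, and $c_\beta$ vanishes on $J$.
It follows that $x + sv - c_\beta$ and $w$ have disjoint supports, so
\[
  \|x + sv - c_\beta\| \leq \|x + sv + w - c_\beta\| \leq 1/3 .
\]
This says that $(t+s,\, x+sv) \in \{t_\beta\} \times \bar{B}_\beta$, contrary
to the choice of $s_0$.

The domain of $k$ is convex, so $k$ has a lift $\tilde{k}$ to $M_0$ with
$\tilde{k}(s,0) = \gamma(s)$.
For $\alpha \in J$, we have $k(s, e_\alpha) = (t_\alpha + s,\, c_\alpha + sv)$,
and this formula defines a path in $N_\alpha \subseteq \Omega$ for
$0 \leq s < s_0$.
By path lifting, $s \mapsto \tilde{k}(s, e_\alpha)$ extends to a continuous
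path $\gamma_\alpha$ on $[0,s_0)$.
Since $v_\alpha = v$, condition (2) holds.

For fixed $s$, the function $w \mapsto h(\tilde{k}(s,w))$ is differentiable on
$[0,1]^J$, because $\tilde{k}(s,-)$ is locally the composite of an affine map
and a local inverse of $q|_{M_0}$.
By Theorem~\ref{thm:rigid}, $h(\gamma_\alpha(s)) = h(\gamma(s))$ for all but at
most $\cc$ of the indices $\alpha \in J$.
Since $|J| > \cc$, there is one $\alpha$ for which this holds for all rational
$s \in (0,s_0)$.
By continuity, (3) holds for this $\alpha$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
There are a Banach space $A$ and a real analytic manifold $M$, modelled on $A$
and homeomorphic to $A$, such that every differentiable function $M \to \R$ is
constant and every differentiable $1$-form on $M$ is zero.
\end{thm}

\begin{proof}
We take $A$ and $M$ as above, so that the homeomorphism is given by
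Proposition~\ref{prop:homeo}.
We use $q$ to identify the tangent spaces of $M_0$ with $\R \times A$.

Let $g : M \to \R$ be differentiable, let $p \in M_0$ and let $v \in A$.
Apply Proposition~\ref{prop:branch} to $h = g|_{M_0}$.
Then $g \circ \gamma = g \circ \gamma_\alpha$ on $(0,s_0)$, and by continuity
this also holds at $0$.
Near $\gamma_\alpha(0)$, the map $\phi_\alpha \circ q$ is a chart for $M$, and
in this chart $\gamma_\alpha(s) = (s^3, c_\alpha)$.
Therefore
\[
  g(\gamma(s)) - g(p) = g(\gamma_\alpha(s)) - g(\gamma_\alpha(0)) = O(s^3),
\]
which shows that $dg_p(1,v) = 0$.
The vectors $(1,v)$ span $\R \times A$, so $dg$ vanishes on $M_0$.

Each point of $M \setminus M_0$ has a neighbourhood that $q$ maps
homeomorphically onto an open ball in some $N_\alpha$, centred on the
hyperplane $t = t_\alpha$.
The function $g$ is constant on each of the two open half-balls, and so by
continuity it is constant on this neighbourhood.
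Thus $g$ is locally constant on the connected space $M$, and is constant.

Now let $\omega$ be a differentiable $1$-form on $M$, and again let
$p \in M_0$ and $v \in A$.
Apply Proposition~\ref{prop:branch} to the function
$h(m) := \omega_m(1,v)$ on $M_0$.
For small $s \geq 0$, let $a_0(s) := h(\gamma(s))$, and let $a_1(s)$ be the
value of $\omega$ at $\gamma_\alpha(s)$ on the tangent vector that is
represented by $(1,0)$ in the chart $\phi_\alpha \circ q$.
Both functions are continuous.
For $s > 0$, the velocity of $\gamma_\alpha$ is $(1,v)$ in the chart $q$ and is
$(3s^2, 0)$ in the chart $\phi_\alpha \circ q$.
Hence
\[
  a_0(s) = h(\gamma_\alpha(s)) = 3 s^2 \, a_1(s) \quad \text{for small } s > 0.
\]
Exactly as in Example~\ref{ex:branching}, we conclude that $a_0(0) = 0$, that
is, $\omega_p(1,v) = 0$.
So $\omega$ vanishes over the dense set $M_0$, and therefore everywhere.
\end{proof}

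\section{Embeddings and classifying spaces}
\label{se:consequences}

In this section, $X$ denotes either of the connected metrizable Banach
manifolds $M$ and $A/\Gamma$.

\begin{cor}
Every smooth map from $X$ to a Hausdorff locally convex space, or to a smoothly
Hausdorff manifold, is constant.
In particular, $X$ is not smoothly Hausdorff, and has no smooth embedding or
immersion into a Hausdorff locally convex space.
\end{cor}

\begin{proof}
In both cases, smooth real-valued functions separate the points of the target.
Their composites with the given map are constant, by Theorems~\ref{thm:group}
and~\ref{thm:main}.
\end{proof}

Since $X$ is metrizable, it has continuous partitions of unity subordinate to
every open cover.
Its smooth bundles are therefore numerable in the topological sense.
In contrast, the smooth classifying spaces see none of them:

\begin{cor}
Every $D$-numerable bundle over $X$ is trivial, and $[X,BH]$ has just one
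element for every diffeological group $H$.
The covering $A \to A/\Gamma$ and the tangent bundle of $M$ are smooth, locally
trivial bundles that are not $D$-numerable.
The latter is trivial as a topological vector bundle.
\end{cor}

\begin{proof}
The members of a smooth partition of unity on $X$ are constant, so one of them
has support $X$.
Hence any cover to which it is subordinate has $X$ as a member.
This proves the first claim, and the second follows from Theorem~\ref{thm:CW}.

The covering $A \to A/\Gamma$ is non-trivial, since $A$ is connected and
$\Gamma \neq 0$.
A smooth trivialization $TM \cong M \times A$, followed by a non-zero bounded
functional on $A$, would give a non-zero smooth $1$-form on $M$, contradicting
Theorem~\ref{thm:main}.
So neither bundle is $D$-numerable.
Finally, $TM$ is topologically trivial because $M$ is contractible and
paracompact.
\end{proof}

\appendix
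\section{A partition adapted to a family of measures}
\label{se:partition}

Given a uniformly bounded family of measures $\mu_\alpha$ on an infinite set,
indexed by the points of that set, Rosenthal's lemma~\cite{Ro} produces one
subset $P$ of full cardinality such that $\mu_\alpha(P \setminus \{\alpha\})$
is small for all $\alpha \in P$.
That is not enough for the proof of Theorem~\ref{thm:rigid}, because a
decreasing sequence of such subsets can have empty intersection.
We need to cover almost everything by few such subsets.
We keep the notation of Section~\ref{ss:stationary}.

\begin{lem}\label{lem:transversal}
There are sets $R_{i,\xi} \subseteq S$, for $i < \kappa^+$ and $\xi < \cc$,
such that:
\begin{enumerate}
\item for each $i$, the sets $R_{i,\xi}$ are pairwise disjoint and cover $S$ up
to a non-stationary set;
\item for each $\xi$ and each $i \neq j$, the set $R_{i,\xi} \cap R_{j,\xi}$ is
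bounded in $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(Z_i)_{i < \kappa^+}$ be unbounded subsets of $\kappa$ with pairwise
bounded intersections, and let $Z_i'$ be the closed unbounded set of limit
points of $Z_i$ in $\kappa$.
Each $\alpha \in S$ has cardinality at most $\cc$, and $\cc^{\aleph_0} = \cc$,
so we can choose an injection $n_\alpha$ from the set of countable subsets of
$\alpha$ to $\cc$.
For $\alpha \in S \cap Z_i'$, choose a countable subset $z_{i,\alpha}$ of
$Z_i \cap \alpha$ that is cofinal in $\alpha$.
This is possible because $\alpha$ has cofinality $\omega$.
Put
\[
  R_{i,\xi} := \{ \alpha \in S \cap Z_i' \mid n_\alpha(z_{i,\alpha}) = \xi \}.
\]
For fixed $i$, these sets partition $S \cap Z_i'$, which gives (1).
If $\alpha \in R_{i,\xi} \cap R_{j,\xi}$, then $z_{i,\alpha} = z_{j,\alpha}$ is
a subset of $Z_i \cap Z_j$ that is cofinal in $\alpha$.
So $\alpha \leq \sup(Z_i \cap Z_j)$, which gives (2).
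\end{proof}

\begin{prop}\label{prop:partition}
Let $V \subseteq S$, let $(\mu_\alpha)_{\alpha \in V}$ be measures on $\kappa$,
and let $\eta > 0$.
Then $V$ can be partitioned into a non-stationary set and at most $\cc$ sets
$P$ such that
\[
  \mu_\alpha(P \setminus \{\alpha\}) \leq \eta
  \quad \text{for all } \alpha \in P.
\]
\end{prop}

\begin{proof}
We treat separately the ordinals below $\alpha$, those slightly above $\alpha$,
and those far above $\alpha$.

For the first, define $m : V \to \N$ by recursion, letting $m(\alpha)$ be the
least $n$ such that
\[
  \mu_\alpha \big( \{ \beta \in V \mid \beta < \alpha \text{ and }
  m(\beta) = n \} \big) \leq \eta .
\]
There is such an $n$, since these sets are pairwise disjoint and $\mu_\alpha$
is finite.

For the second, note that $\beta \mapsto \mu_\alpha([0,\beta))$ is a bounded,
non-decreasing real function on $\kappa$.
Since $\kappa$ has uncountable cofinality, this function is constant from some
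ordinal $b(\alpha) > \alpha$ on.
Therefore the measure
\[
  \nu_\alpha(P) := \mu_\alpha \big( P \cap [b(\alpha), \kappa) \big)
\]
vanishes on all bounded sets.
The set
\[
  C := \{ \beta < \kappa \mid b(\alpha) \leq \beta
          \text{ for all } \alpha \in V \text{ with } \alpha < \beta \}
\]
is closed and unbounded, and for $\alpha \in V$ it contains no ordinal strictly
between $\alpha$ and $b(\alpha)$.

For the third, take the sets $R_{i,\xi}$ of Lemma~\ref{lem:transversal}.
For fixed $\alpha \in V$ and $\xi < \cc$, the pairwise intersections of the
sets $R_{i,\xi}$ have $\nu_\alpha$-measure zero.
By Remark~\ref{rem:ccc}, $\nu_\alpha(R_{i,\xi}) > 0$ for only countably many
$i$.
There are at most $\kappa$ pairs $(\alpha,\xi)$, while there are $\kappa^+$
indices $i$.
So we can fix one $i$ such that $\nu_\alpha(R_{i,\xi}) = 0$ for all
$\alpha \in V$ and all $\xi < \cc$.

Now consider the sets
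\[
  P_{n,\xi} := m^{-1}(n) \cap C \cap R_{i,\xi},
  \qquad n \in \N,\ \xi < \cc .
\]
There are at most $\cc$ of them, they are pairwise disjoint subsets of $V$, and
they cover $V$ up to a non-stationary set.
If $\alpha \in P = P_{n,\xi}$, then
\[
  \mu_\alpha(P \setminus \{\alpha\})
  = \mu_\alpha \big( P \cap [0,\alpha) \big) + \nu_\alpha(P)
  \leq \eta + \nu_\alpha(R_{i,\xi}) = \eta .
  \qedhere
\]
\end{proof}

\end{document}
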